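# The Stieltjes representation of $\operatorname{tr}[(A+tB)^{-p}]$ in von Neumann algebras, and its exact order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rey-Bellet proved that, for matrices $A\succ0$, $B\succeq0$ and $p\ge1$, the function $\operatorname{tr}[(A+tB)^{-p}]$ is the Stieltjes transform of order $p$ of a positive measure, made of atoms given by a pinching and of an absolutely continuous part. We prove the corresponding theorem in every von Neumann algebra, type III included, for unbounded operators, assuming only that the function is finite at $t=0$. The measure is the sum of a pinched spectral measure and a positive absolutely continuous measure, so its whole singular part is identified. For $0<p<1$ we obtain the signed representation whenever the pinched measure is finite, a condition that is also necessary for pure point spectrum. We then determine which orders occur in this range. For noncommuting matrices the exact Stieltjes order lies strictly between $p$ and $1$, and every number in $(p,1)$ is attained by a $2\times2$ pair. The best order valid for all pairs is therefore $\max(p,1)$.

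## 1. Introduction

For matrices $A\succ0$ and $B\succeq0$ put $N=A^{-1}$ and $L=A^{-1/2}BA^{-1/2}$. Then $\operatorname{tr}[(A+tB)^{-p}]$ equals
$$
F_p(t):=\operatorname{tr}\bigl[\bigl(N^{1/2}(1+tL)^{-1}N^{1/2}\bigr)^p\bigr],\qquad t\ge0. \tag{1}
$$
This expression makes sense in any von Neumann algebra $\mathcal M$. We take for $N$ a positive element of Haagerup's space $\mathcal L^p(\mathcal M)$, with $\|x\|_p^p=\operatorname{tr}|x|^p$, and for $L$ a positive self-adjoint operator affiliated with $\mathcal M$. If $\mathcal M$ has a faithful normal semifinite trace $\tau$, we use the ordinary space $\mathcal L^p(\mathcal M,\tau)$ and $\operatorname{tr}=\tau$.

Let $\mathcal S_q$ be the class of functions $\int(1+t\ell)^{-q}\,d\sigma(\ell)$ with $\sigma$ a finite positive measure on $[0,\infty)$. These classes increase with $q$. Following Karp and Prilepkina (2012), the *exact order* of $F$ is $\operatorname{ord}F:=\inf\{q:F\in\mathcal S_q\}$. Our subject is the exact order of $F_p$ and the structure of its representing measure.

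**Matrices.** The complete monotonicity of all the $F_p$ is a form, due to Lieb and Seiringer (2004), of the conjecture of Bessis, Moussa and Villani (1975), which was proved by Stahl (2013). Starting from the tracial joint spectral measure of Heinävaara (2025), Rey-Bellet (2026a, Thm. 1.1) showed that $F_p\in\mathcal S_p$ for $p\ge1$. His measure has an atom $\operatorname{tr}[(PNP)^p]$ for each eigenprojection $P$ of $L$, and an explicit density elsewhere. For $p<1$ he showed that $F_p\in\mathcal S_1$, and that $F_p\notin\mathcal S_p$ unless $[A,B]=0$. The orders between $p$ and $1$ were left undecided.

**Infinite dimensions.** Pradhan and Skripka (2025) extended Stahl's theorem to trace-class perturbations. Păunescu, Rădulescu and Thom (2026) proved it, and constructed Heinävaara's measure, for bounded operators in finite von Neumann algebras. See Zhao (2026, Thm. 11.3) for an extension by spectral truncation. Dinh, Le and Vuong (2026) represented the loss under a pinching of matrices by a positive planar measure, and Dinh, Ho and Le (2026) did so in finite algebras.

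The last paper is the closest to ours. For *bounded* operators and a *finite* trace, the decomposition (4) below and the absolute continuity of its second term follow from its Theorem 8 and Proposition 7, by the duality of Lieb and Seiringer. Absolute continuity comes there from an explicit quadratic formula, which is the case $p=2$ and requires $N\in\mathcal L^2$. That argument does not reach a general $N\in\mathcal L^p$. In type III it is unavailable for every $p\neq2$, since Haagerup spaces with different exponents meet only in $0$.

To state our results, let $P$ be the spectral measure of $L$ and $\Lambda$ the closed convex hull of $\operatorname{spec}L$. We say that $N$ *commutes* with $L$ if it commutes with every $P(E)$. The *pinched measure* is
$$
\Omega_p(E):=\lim_{\mathcal P}\ \sum_{E'\in\mathcal P}\operatorname{tr}\bigl[(P(E')NP(E'))^p\bigr], \tag{2}
$$
where $\mathcal P$ runs over the finite Borel partitions of $E$, ordered by refinement. The limit is an infimum for $p\ge1$ and a supremum for $p\le1$.

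**Theorem 1.1 (Representation in every von Neumann algebra).** *Let $p>0$, let $N\in\mathcal L^p(\mathcal M)$ be positive, and let $L\ge0$ be self-adjoint and affiliated with $\mathcal M$. Suppose that $\Omega_p(\mathbb R)<\infty$, which is automatic for $p\ge1$. Then exactly one finite signed measure $\rho_p$ on $[0,\infty)$ satisfies*
$$
F_p(t)=\int(1+t\ell)^{-p}\,d\rho_p(\ell),\qquad t\ge0. \tag{3}
$$
*It is carried by $\Lambda$, and*
$$
\rho_p=\Omega_p+\operatorname{sgn}(p-1)\,\gamma_p , \tag{4}
$$
*where $\gamma_p$ is a positive measure without atoms, of mass $|\operatorname{tr}N^p-\Omega_p(\mathbb R)|$. One has $\gamma_p=0$ if and only if $p=1$ or $N$ commutes with $L$. Moreover:*

*(i) For $p\ge1$, $\rho_p$ is positive and $\gamma_p$ is absolutely continuous.*

*(ii) For $p<1$, $\gamma_p$ is absolutely continuous if $\mathcal M$ is semifinite and $N$ also lies in $\mathcal L^q(\mathcal M,\tau)$ for some $q\in(1,\infty]$.*

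*(iii) For $p<1$ and $L$ with pure point spectrum, the condition $\Omega_p(\mathbb R)<\infty$ is necessary for (3), and $F_p\in\mathcal S_p$ if and only if $N$ commutes with $L$.*

**Theorem 1.2 (Exact order).** *For every $N$ and $L$ as in (1), $F_p\in\mathcal S_{\max(p,1)}$. For matrices $A\succ0$ and $B\succeq0$ with $B\ne0$:*

*(i) if $p\ge1$ or $[A,B]=0$, then $\operatorname{ord}F_p=p$;*

*(ii) if $p<1$ and $[A,B]\ne0$, then $p<\operatorname{ord}F_p<1$;*

*(iii) for each $p<1$, every number in $(p,1)$ is the exact order of $F_p$ for some $2\times2$ pair.*

Thus every pair of matrices has, for $p<1$, a positive representation of order less than one, although no such order serves all pairs. On a Hilbert space Theorem 1.1 takes the following form.

**Corollary 1.3.** *Let $p>1$, let $A$ be a positive self-adjoint operator with $\operatorname{tr}A^{-p}<\infty$, and let $B\ge0$ be a quadratic form bounded relative to $A$. Then the form sum satisfies*
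$$
\operatorname{tr}[(A+tB)^{-p}]=\sum_\lambda\frac{\operatorname{tr}[(P_\lambda A^{-1}P_\lambda)^p]}{(1+t\lambda)^p}+\int\frac{g(\ell)\,d\ell}{(1+t\ell)^p}
$$
*with $g\ge0$ integrable, where $P_\lambda$ are the eigenprojections of $L=A^{-1/2}BA^{-1/2}$.*

So no singular continuous part occurs, whatever the spectral type of $L$. This fails at $p=1$, where $\rho_1(E)=\operatorname{tr}[P(E)A^{-1}]$.

The main new step is a locality principle (Proposition 4.2): inside an open interval $I$, replacing $N$ by $P(I)NP(I)$ changes $\rho_p$ only by an absolutely continuous measure. Two things are not achieved. We give no closed formula for the density in general. We also do not know whether the extra hypothesis in Theorem 1.1(ii) can be removed; it holds in every semifinite algebra when $A$ has a bounded inverse.

Section 2 treats a finite trace and finite spectrum. Section 3 passes to arbitrary algebras. Sections 4 and 5 complete the proof of Theorem 1.1 for $p>1$ and $p<1$ respectively, and Section 6 proves Theorem 1.2.

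### 1.1 Motivation

Rey-Bellet (2026b) uses the matrix theorem to turn an optimization over a ball of the sandwiched Rényi divergence into a classical problem. Theorem 1.1 supplies the required representation for infinite quantum systems. Let $h\in\mathcal L^1(\mathcal M)$ be the density of a normal state, let $X=X^*\in\mathcal M$ and $m_+=\max\operatorname{spec}X$, and let $p=\alpha/(1-\alpha)$ with $\frac12\le\alpha<1$. Taking $N=h^{1/p}$, $L=m_+-X$ and $t=1/(c-m_+)$ gives a probability measure $\omega$ with
$$
\bigl\|h^{1/2p}(c-X)^{-1}h^{1/2p}\bigr\|_p^p=\int(c-m)^{-p}\,d\omega(m),\qquad c>m_+ .
$$

## 2. The planar measure of a pinching

The measure $\zeta$ below is that of Dinh, Le and Vuong (2026) and Dinh, Ho and Le (2026). We include a short construction. It follows their plan of removing the atoms from a Herglotz measure, which in finite algebras is due to Păunescu, Rădulescu and Thom (2026). In place of their selection of eigenvalues we use the logarithmic integral of Heinävaara (2025).

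Let $\mathcal N$ have a faithful normal finite trace $\tau$. The Fuglede–Kadison determinant $\Delta(Y)=\exp\tau(\log|Y|)$ is multiplicative, and it is continuous on the invertible elements. We use the following results of Brown (1986). Each $Y\in\mathcal N$ has a positive measure $\mu_Y$ on $\operatorname{spec}Y$ such that
$$
\log\Delta(1-sY)=\int\log|1-s\lambda|\,d\mu_Y(\lambda),\qquad \tau(f(Y))=\int f\,d\mu_Y
$$
for $s\in\mathbb C$ and $f$ holomorphic near $\operatorname{spec}Y$. Moreover $\Delta(1+Y)\le\Delta(1+|Y|)$.

**Proposition 2.1.** *Let $N\in\mathcal N$ be positive, let $L=\sum_{j=1}^rl_jP_j\in\mathcal N$ with $0\le l_1<\dots<l_r$, and put $N_0=\sum_jP_jNP_j$. There is a finite positive measure $\zeta(du,d\ell)$ on $[\min\operatorname{spec}N,\|N\|]\times[l_1,l_r]$, with $u$-marginal $[\tau(N-u)_+-\tau(N_0-u)_+]\,du$, such that for all $p>0$ and $t\ge0$*
$$
F_p(t)=\sum_j\frac{\|P_jNP_j\|_p^p}{(1+tl_j)^p}+p(p-1)\int\frac{u^{p-2}}{(1+t\ell)^p}\,d\zeta . \tag{5}
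$$
*For $p=1$ the last term is omitted.*

*Proof. Step 1: a positive harmonic function.* Since $\int_0^\infty s^{-2}\log|1-s^2\lambda^2|\,ds=\pi|\operatorname{Im}\lambda|$, Fubini's theorem gives
$$
\Sigma(Y):=\int|\operatorname{Im}\lambda|\,d\mu_Y(\lambda)=\frac1\pi\int_0^\infty\log\Delta(1-s^2Y^2)\,\frac{ds}{s^2}. \tag{6}
$$
For $X=X^*\in\mathcal N$ and $y=\operatorname{Im}z>0$ put $R=(z-L)^{-1}$ and $H_X(z):=\Sigma(XR)\ge0$. For real $s$, the function
$$
\log\Delta(1-sXR)=\operatorname{Re}\tau\bigl[\log(z-L-sX)-\log(z-L)\bigr]
$$
is harmonic in $z$. The operator $1-sXR$ and its inverse $1+sX(z-L-sX)^{-1}$ have norm at most $1+|s|\|X\|/y$. Together with the Neumann series for small $s$, this gives
$$
\bigl|\log\Delta\bigl(1-s^2(yXR)^2\bigr)\bigr|\le C\log(1+s^2)
$$
uniformly in $z$. Hence $H_X$ is harmonic, and dominated convergence applies to $yH_X(z)=\Sigma(yXR)$.

In norm, $yXR\to-iX$ for $z=iy$, $y\to\infty$, and $yXR\to-iXP_j$ for $z=l_j+iy$, $y\to0$. We have $\Sigma(-iX)=\tau|X|$ and, by triangularity, $\Sigma(-iXP_j)=\tau|P_jXP_j|$. Herglotz's theorem therefore gives a positive measure $\nu_X$ with
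$$
H_X(z)=\int\frac{y\,d\nu_X(\ell)}{|z-\ell|^2},\qquad \nu_X(\mathbb R)=\tau|X|,\qquad\nu_X(\{l_j\})=\tau|P_jXP_j| .
$$
For real $x\notin[l_1,l_r]$ the operator $X(x-L)^{-1}$ is similar to a self-adjoint one. By upper semicontinuity of the spectrum, $H_X(z)\to0$ as $z\to x$. So $\nu_X$ is carried by $[l_1,l_r]$.

Comparing masses shows that $\nu_{N_0-u}$ consists exactly of the atoms of $\nu_{N-u}$ at the $l_j$. Hence
$$
\zeta_u:=\tfrac12(\nu_{N-u}-\nu_{N_0-u})\ge0 .
$$
Its mass is $\tau(N-u)_+-\tau(N_0-u)_+$, which vanishes outside the spectral interval of $N$. It is weakly continuous in $u$, because its Poisson integral is continuous in $u$. Put $d\zeta=du\,\zeta_u(d\ell)$.

*Step 2: inversion.* For real $s$ let
$$
G(s,z):=s^{-2}\,\tau\bigl[\log(z-L-sN)-\log(z-L-sN_0)\bigr].
$$
Since $\tau(NR)=\tau(N_0R)$, for $|s|\|N\|\|R\|<1$ we have
$$
G(s,z)=-\sum_{m\ge2}\frac{s^{m-2}}m\,\tau\bigl[(NR)^m-(N_0R)^m\bigr]. \tag{7}
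$$
So $G$ is smooth across $s=0$, and $|\partial_zG(s,z)|\le C/(1+s^2)$ when $\operatorname{Im}z$ is bounded away from $0$. By (6),
$$
\operatorname{Re}\int\frac{2i\,d\zeta_u(\ell)}{z-\ell}=H_{N-u}(z)-H_{N_0-u}(z)=\frac1\pi\operatorname{Re}\int_{\mathbb R}G(s,z+su)\,ds .
$$
Holomorphic functions with the same real part have the same derivative, so
$$
-\int\frac{d\zeta_u(\ell)}{(z-\ell)^2}=\frac1{2\pi i}\int_{\mathbb R}\partial_zG(s,z+su)\,ds .
$$
Fix $s_0\in\mathbb R$, replace $z$ by $z-s_0u$, and integrate over $|u|\le U$, where $U\ge4\|N\|+1$. With $v=(s-s_0)U$ this gives
$$
-\int\frac{d\zeta}{(z-\ell-s_0u)^2}=\frac1{2\pi i}\int_{\mathbb R}\frac{G(s_0+v/U,z+v)-G(s_0+v/U,z-v)}{v}\,dv .
$$
Uniformly in $U$, the integrand is bounded for bounded $v$, and by (7) it is $O(|v|^{-3})$ at infinity. As $U\to\infty$ the right side therefore tends to $\frac1{\pi i}\,\mathrm{p.v.}\!\int G(s_0,z+v)\,dv/v$. Closing the contour in the upper half-plane shows that this equals $G(s_0,z)$.

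*Step 3: powers.* Comparing the coefficients of $s_0^{m-2}$ with (7), we obtain
$$
\tau\bigl[(NR)^m-(N_0R)^m\bigr]=m(m-1)\int u^{m-2}(z-\ell)^{-m}\,d\zeta .
$$
Multiply by $z^m$, let $z\to-1/t$, and put $W=(1+tL)^{-1/2}$. Then
$$
\tau\phi(WNW)-\tau\phi(WN_0W)=\int\phi''\Bigl(\frac u{1+t\ell}\Bigr)\frac{d\zeta}{(1+t\ell)^2}
$$
for polynomials $\phi$, and by approximation for $\phi\in C^2[0,\infty)$. Take $\phi(x)=(x+\delta)^p$ and let $\delta\downarrow0$. The integrand has a fixed sign and is monotone in $\delta$, so (5) follows. ∎

For matrices, $H_X$ extends continuously to $\mathbb R\setminus\operatorname{spec}L$. In that case $\zeta$ has the density found by Dinh, Le and Vuong,
$$
\frac1{2\pi}\sum_k\bigl|\operatorname{Im}\lambda_k\bigl[(N-u)(L-\ell)^{-1}\bigr]\bigr| . \tag{8}
$$

## 3. Arbitrary algebras: the Stieltjes-$p$ representation

### 3.1 Three facts and two lemmas

We use freely Hölder's inequality, the identity $\|x^*x\|_p=\|xx^*\|_p$, the subadditivity of $\|\cdot\|_p^p$ for $p\le1$, and generalized singular values (Fack and Kosaki 1986). We also need the following.

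**(R) Reduction** (Haagerup, Junge and Xu 2010, Thms. 2.1 and 3.1). A $\sigma$-finite $\mathcal M$ is contained in an algebra $\mathcal R$ having an increasing sequence of subalgebras $\mathcal R_k$ with faithful normal finite traces, such that the following holds for $0<r<\infty$. The spaces $\mathcal L^r(\mathcal M)$ and $\mathcal L^r(\mathcal R_k)$ lie isometrically in $\mathcal L^r(\mathcal R)$, compatibly with products and adjoints, and $\bigcup_k\mathcal L^r(\mathcal R_k)$ is dense.

**(A) The Araki–Lieb–Thirring inequality** (Kosaki 1992). For a finite trace, $a,b\ge0$ and $p\ge1$, one has $\|a^{1/2}ba^{1/2}\|_p^p\le\tau(a^pb^p)$.

**(C) Equality in Clarkson's inequality** (Raynaud and Xu 2003, Appendix). Let $0<r<\infty$, $r\neq2$. If $a,b\in\mathcal L^r(\mathcal M)$ satisfy $\|a+b\|_r^r+\|a-b\|_r^r=2\|a\|_r^r+2\|b\|_r^r$, then $ab^*=a^*b=0$.

For bounded Borel functions $f$ and Borel sets $E$ write
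$$
M(f):=N^{1/2}f(L)N^{1/2},\qquad M(E):=M(\mathbf 1_E),\qquad\beta(E):=\operatorname{tr}[P(E)N^p].
$$
Then $\beta$ is a finite measure, and $\|M(E)\|_p=\|P(E)NP(E)\|_p$.

**Lemma 3.1 (Continuity).** *If $|f_n|\le1$ and $f_n\to0$ in $\beta$-measure, then $\|M(f_n)\|_p\to0$.*

*Proof.* Let $a=f_n(L)$. By Hölder's inequality it suffices to show that $\|aN^r\|_{p/r}\to0$ for $r=\frac12$. Since
$$
\|aN^r\|_{p/r}^2=\|aN^{2r}a^*\|_{p/(2r)}\le\|aN^{2r}\|_{p/(2r)},
$$
we may double $r$ until $r>p/2$. Then $\|aN^r\|_{p/r}\le\|aN^{p/2}\|_2\,\|N\|_p^{r-p/2}$, and $\|aN^{p/2}\|_2^2=\int|f_n|^2\,d\beta\to0$. ∎

**Lemma 3.2 (Uniqueness and limits).** *(i) For $q>0$, a finite signed measure $\sigma$ on $[0,\infty)$ is determined by the function $t\mapsto\int(1+t\ell)^{-q}d\sigma$.*

*(ii) Let $\sigma_n\ge0$ and $q_n\to q>0$. Suppose that $\int(1+t\ell)^{-q_n}d\sigma_n\to F(t)$ for all $t\ge0$, with $F$ finite and continuous at $0$. Then $F\in\mathcal S_q$, and $\sigma_n$ converges weakly to its measure.*

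*Proof.* Part (i) is classical; a proof is in Rey-Bellet (2026a, §4.2, Step 1). For (ii), let $\sigma$ be a cluster point of $(\sigma_n)$ on the compact space $[0,\infty]$. Its mass is $F(0)$, and its restriction to $[0,\infty)$ represents $F$ for $t>0$. Letting $t\downarrow0$ gives $\sigma(\{\infty\})=0$. By (i) the cluster point is unique. ∎

### 3.2 Proof of the representation

*Step 1: finite models.* A *model* $\mathbf x=(l_j,x_j)_{j\le r}$ consists of distinct numbers $l_j\ge0$ and positive invertible elements $x_j$ of an algebra $\mathcal N$ with a finite trace. Put
$$
F_{\mathbf x}(t):=\Bigl\|\sum_j\frac{x_j}{1+tl_j}\Bigr\|_p^p .
$$
Let $K\in M_r(\mathcal N)$ have first column $(x_j^{1/2})_j$ and all other entries zero. For the unnormalized matrix trace, $F_{\mathbf x}$ is the function (1) of the pair $(KK^*,\operatorname{diag}(l_j))$. By Proposition 2.1 it is represented by
$$
\rho_{\mathbf x}=\sum_j\|x_j\|_p^p\,\delta_{l_j}+\operatorname{sgn}(p-1)\gamma_{\mathbf x},\qquad
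\gamma_{\mathbf x}=p|p-1|\int u^{p-2}\,\zeta_{\mathbf x}(du,\cdot), \tag{9}
$$
with $\gamma_{\mathbf x}=0$ for $p=1$. The measure $\zeta_{\mathbf x}$ does not depend on $p$, and its $u$-marginal has the density
$$
D_{\mathbf x}(u)=\sum_j\tau\min(x_j,u)-\tau\min\Bigl(\sum_jx_j,u\Bigr)\ge0,\qquad u>0. \tag{10}
$$

Any finite family of positive elements of $\mathcal L^p(\mathcal M)$ can be approximated in $\mathcal L^p(\mathcal R)$ by the operators of a model. Indeed, the family lies in a $\sigma$-finite corner of $\mathcal M$, where (R) applies. We approximate the square roots in $\mathcal L^{2p}(\mathcal R)$ by elements $a_j$ of some $\mathcal L^{2p}(\mathcal R_k)$. In the tracial space $\mathcal L^p(\mathcal R_k)$ we then truncate $a_j^*a_j$ from above and below.

*Step 2: the pinched measure.* By (9) at $t=0$ and this approximation, $\|\cdot\|_p^p$ is superadditive on positive elements for $p\ge1$ and subadditive for $p\le1$. So the limit (2) is monotone, and $\Omega_p$ is finitely additive.

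We claim that $\Omega_p(E)\to0$ as $\beta(E)\to0$, so that $\Omega_p$ is a measure. For $p\ge1$ this follows from $\Omega_p(E)\le\|M(E)\|_p^p$ and Lemma 3.1. For $p<1$ and $\Omega_p$ finite, the set function $d(E)=\Omega_p(E)-\|M(E)\|_p^p$ is nonnegative and superadditive, hence increasing. Choose a partition $\mathcal P$ of $\mathbb R$ with $\sum_{E'\in\mathcal P}d(E')<\varepsilon$. Then
$$
\Omega_p(E)\le\varepsilon+\sum_{E'\in\mathcal P}\|M(E\cap E')\|_p^p,
$$
and Lemma 3.1 applies again.

*Step 3: approximating models.* This step does not require $\Omega_p$ to be finite. Choose successively finer finite Borel partitions $\mathcal P_n$ of $\Lambda$ such that the cells meeting $[0,n]$ have diameter at most $1/n$, and
$$
\sum_{E\in\mathcal P_n}\|M(E)\|_p^p\to\Omega_p(\mathbb R).
$$
We may require $\mathcal P_1$ to refine any given finite partition. Pick $l_E\in E$ for each cell. By Step 1 there are models $\mathbf x_n=(l_E,x_{n,E})_{E\in\mathcal P_n}$ with
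$$
\Bigl|\,\Bigl\|\sum_Ec_Ex_{n,E}\Bigr\|_p^p-\Bigl\|\sum_Ec_EM(E)\Bigr\|_p^p\,\Bigr|\le\frac1{n\,|\mathcal P_n|}\qquad(c_E\in\mathbb C,\ |c_E|\le1). \tag{11}
$$
By Lemma 3.1, if $f$ is bounded and its restriction to each cell of $\mathcal P_1$ is continuous, then
$$
\Bigl\|\sum_Ef(l_E)\,x_{n,E}\Bigr\|_p\to\|M(f)\|_p . \tag{12}
$$
In particular $F_{\mathbf x_n}\to F_p$ pointwise. Lemma 3.1 also shows that $F_p$ is continuous.

*Step 4: the limit.* Let $\Omega_p$ be finite. The differences $\|M(E)\|_p^p-\Omega_p(E)$, $E\in\mathcal P_n$, all have the same sign, and their sum tends to $0$. With (11) and dominated convergence this gives
$$
\sum_E\|x_{n,E}\|_p^p\,\delta_{l_E}\to\Omega_p\quad\text{weakly}.
$$
By (9) and Lemma 3.2(ii), $\gamma_{\mathbf x_n}$ converges weakly to a positive measure $\gamma_p$ on $\Lambda$, and (3) and (4) hold. Uniqueness is Lemma 3.2(i), and $t=0$ gives the mass.

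*Step 5: the case $\gamma_p=0$.* If $p=1$, or if $N$ commutes with $L$, then $\Omega_p=\beta$ and $\gamma_p=0$. Conversely, let $p\ne1$ and $\gamma_p=0$. By monotonicity, every partition of $\mathbb R$ gives the sum $\operatorname{tr}N^p$ in (2). For a Borel set $E$ put $a=P(E)N^{1/2}$ and $b=P(E^c)N^{1/2}$. Then
$$
\|a\pm b\|_{2p}^{2p}=\operatorname{tr}N^p=\|a\|_{2p}^{2p}+\|b\|_{2p}^{2p}.
$$
By (C), $P(E)NP(E^c)=0$. So $N$ commutes with $L$. ∎

It remains to prove (i)–(iii) of Theorem 1.1 and the absence of atoms.

## 4. The range $p>1$: the singular part

For a finite signed measure $\sigma$ and $\operatorname{Im}z>0$ put
$$
\Psi_\sigma(z):=\int\bigl(i(\ell-z)\bigr)^{-p}\,d\sigma(\ell),
$$
with principal powers. Call $T$ *accretive* if $\operatorname{Re}T\ge\varepsilon$ for some $\varepsilon>0$.

For a model $\mathbf x$ and $z\notin[0,\infty)$, the spectrum of $\sum_jx_j/(l_j-z)$ avoids $(-\infty,0]$. The identity
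$$
\tau\Bigl[\Bigl(\sum_j\frac{x_j}{l_j-z}\Bigr)^p\Bigr]=\int(\ell-z)^{-p}\,d\rho_{\mathbf x}(\ell) \tag{13}
$$
holds at $z=-1/t$, and hence on $\mathbb C\setminus[0,\infty)$ by analyticity. Multiplying by $e^{-i\pi p/2}$ gives, for $\operatorname{Im}z>0$,
$$
\Psi_{\rho_{\mathbf x}}(z)=\tau\bigl[T_{\mathbf x}(z)^p\bigr],\qquad T_{\mathbf x}(z):=\sum_j\frac{x_j}{i(l_j-z)}, \tag{14}
$$
and $T_{\mathbf x}(z)$ is accretive. These formulas hold for every $p>0$.

**Lemma 4.1 (Powers of accretive operators).** *Let $S,T$ be accretive elements of an algebra with a finite trace.*

*(i) For $p>1$, $\ |\tau(S^p)-\tau(T^p)|\le C_p\|S-T\|_p\,(\|S\|_p+\|T\|_p)^{p-1}$, where $C_p$ depends only on $p$.*

*(ii) For $p<1$, $\ |\operatorname{Re}\tau(S^p)-\operatorname{Re}\tau(T^p)|\le\|S-T\|_p^p$.*

*Proof.* For accretive $Y$ and $s>0$ we have $\|(s+Y)\xi\|^2\ge s^2\|\xi\|^2+\|Y\xi\|^2$. Hence $\|(s+Y)^{-1}\|\le1/s$ and $\|Y(s+Y)^{-1}\|\le1$.

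(i) As $Y$ runs along the segment from $T$ to $S$, the derivative of $\tau(Y^p)$ is $p\,\tau(Y^\theta Z)$. Here $p-1=k+\theta$ with $k$ an integer and $0\le\theta<1$, and $Z=Y^k(S-T)$. Hölder's inequality gives
$$
\|Z\|_{p/(k+1)}\le\|Y\|_p^k\,\|S-T\|_p,
$$
which settles the case $\theta=0$. For $\theta>0$ we use
$$
Y^\theta=\frac{\sin\pi\theta}\pi\int_0^\infty s^{\theta-1}\,Y(s+Y)^{-1}\,ds .
$$
The singular values $\mathsf s_v$ satisfy $\mathsf s_v(Y(s+Y)^{-1})\le\min(1,\mathsf s_v(Y)/s)$. Therefore
$$
|\tau(Y^\theta Z)|\le\frac{\sin\pi\theta}{\pi}\iint s^{\theta-1}\min\Bigl(1,\frac{\mathsf s_v(Y)}s\Bigr)\mathsf s_v(Z)\,dv\,ds
=\frac{\sin\pi\theta}{\pi\theta(1-\theta)}\int\mathsf s_v(Y)^\theta\,\mathsf s_v(Z)\,dv .
$$
The last integral is at most $\|Y\|_p^\theta\|Z\|_{p/(k+1)}$, and (i) follows.

(ii) For $\operatorname{Re}w\ge0$ one has $w^p=c_p\int_0^\infty s^{p-1}\log(1+w/s)\,ds$ with $c_p>0$. Thus
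$$
\operatorname{Re}\tau(T^p)=c_p\int_0^\infty s^{p-1}\log\Delta(1+T/s)\,ds,
$$
and likewise for $S$. Moreover
$$
\log\frac{\Delta(s+S)}{\Delta(s+T)}=\log\Delta\bigl(1+(S-T)(s+T)^{-1}\bigr)\le\tau\log\bigl(1+|S-T|/s\bigr).
$$
Integrate against $c_ps^{p-1}\,ds$, and then exchange $S$ and $T$. ∎

For $p>1$, a point mass has $\int|\Psi_\sigma(x+iy)|\,dx$ of order $y^{1-p}$. The next proof shows that the effect of distant spectrum is smaller by a positive power of $y$, and that this gain forces absolute continuity.

**Proposition 4.2 (Locality).** *Let $p>1$, let $I\subset\mathbb R$ be an open interval, and let $\rho_p^I$ be the measure (3) of the pair $(P(I)NP(I),L)$. Then $\rho_p-\rho_p^I$ is absolutely continuous on $I$.*

*Proof.* We may assume that $I$ meets $\Lambda$. Choose $\mathcal P_1$ so that each cell is contained in $I$ or disjoint from it. Let $\mathbf x_n'$ be the part of $\mathbf x_n$ indexed by the cells in $I$.

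The function (1) of the compressed pair is $\|M(f)\|_p^p$ with $f(\ell)=\mathbf 1_I(\ell)/(1+t\ell)$. So (12) and Lemma 3.2(ii) give $\rho_{\mathbf x_n'}\to\rho_p^I$ and $\rho_{\mathbf x_n}\to\rho_p$ weakly. Put $\sigma=\rho_p-\rho_p^I$, and fix a compact interval $J\subset I$. The constants below are independent of $n$ and $y$.

*Step 1: an estimate on horizontal lines.* For a model, let $K$ be as in Section 3.2, and let $c=\operatorname{diag}(c_j)$ with $c_j\in\mathbb C$. By Hölder's inequality and (A),
$$
\Bigl\|\sum_jc_jx_j\Bigr\|_p^p=\|K^*cK\|_p^p\le\bigl\||c|^{1/2}KK^*|c|^{1/2}\bigr\|_p^p\le\sum_j|c_j|^p\,b_j . \tag{15}
$$
Here $b_j\ge0$ is the trace of the $j$-th diagonal entry of $(KK^*)^p$. Thus $\sum_jb_j=\|\sum_jx_j\|_p^p$, which is bounded along $(\mathbf x_n)$.

Write $T=T_{\mathbf x_n}(x+iy)$ and $T'=T_{\mathbf x_n'}(x+iy)$. The nodes occurring in $T-T'$ lie outside $I$. So (15) gives
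$$
\sup_{x\in J}\|T-T'\|_p\le C,\qquad\int_{\mathbb R}\bigl(\|T\|_p+\|T'\|_p\bigr)^p\,dx\le Cy^{1-p}.
$$
By Lemma 4.1(i) and Hölder's inequality in $x$,
$$
\int_J\bigl|\tau(T^p)-\tau(T'^{\,p})\bigr|\,dx\le C\,(y^{1-p})^{(p-1)/p}.
$$
Let $n\to\infty$. By (14) and Fatou's lemma,
$$
\int_J|\Psi_\sigma(x+iy)|\,dx\le C\,y^{-(p-1)^2/p},\qquad y>0. \tag{16}
$$

*Step 2: boundary values.* For $\operatorname{Re}w>0$ one has $w^{-1}=(p-1)\int_0^\infty s^{p-2}(w+s)^{-p}\,ds$. Taking $w=y+i(\ell-x)$ and real parts, we get
$$
\int\frac{y\,d\sigma(\ell)}{(\ell-x)^2+y^2}=(p-1)\operatorname{Re}\int_0^\infty s^{p-2}\,\Psi_\sigma\bigl(x+i(y+s)\bigr)\,ds . \tag{17}
$$
Regard the right side as an integral with values in $L^1(J)$. Since $p-2-(p-1)^2/p=-1/p$, the norm of the integrand is at most $Cs^{-1/p}$ by (16). It is also at most $Cs^{-2}$, because $|\Psi_\sigma(z)|\le|\sigma|(\mathbb R)(\operatorname{Im}z)^{-p}$.

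The function $\min(s^{-1/p},s^{-2})$ is integrable, and for each $s>0$ the integrand converges uniformly on $J$ as $y\downarrow0$. Hence (17) converges in $L^1(J)$. Its left side converges weakly to $\pi\sigma$. So $\sigma$ is absolutely continuous in the interior of $J$, and $J$ was arbitrary. ∎

*Proof of Theorem 1.1(i).* Positivity is clear from (4), and $\gamma_1=0$. Let $p>1$ and $\varepsilon>0$. Choose a Borel partition of $\mathbb R$ whose sum in (2) is less than $\Omega_p(\mathbb R)+\varepsilon$.

Approximate it in $\beta$-measure by a partition into finite unions of intervals whose endpoints are not atoms of $\beta+\gamma_p$. By Lemma 3.1 the strict inequality persists, and further refinement only decreases the sum. We obtain disjoint open intervals $I_1,\dots,I_k$, covering $\mathbb R$ up to a $(\beta+\gamma_p)$-null set, with
$$
\sum_j\bigl[\|M(I_j)\|_p^p-\Omega_p(I_j)\bigr]<\varepsilon .
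$$

The pinched measure of $(P(I_j)NP(I_j),L)$ is $\Omega_p|_{I_j}$. So $\rho_p^{I_j}=\Omega_p|_{I_j}+\gamma^{(j)}$, where $\gamma^{(j)}\ge0$ has mass $\|M(I_j)\|_p^p-\Omega_p(I_j)$. By Proposition 4.2, $\gamma_p$ and $\gamma^{(j)}$ have the same singular part on $I_j$. The singular part of $\gamma_p$ therefore has mass less than $\varepsilon$. As $\varepsilon$ is arbitrary, it vanishes. ∎

*Proof of Corollary 1.3.* Here $L$ is bounded and $(A+tB)^{-1}=N^{1/2}(1+tL)^{-1}N^{1/2}$ with $N=A^{-1}$. It suffices to show that $\Omega_p(E)=0$, where $E$ is the complement of the set of atoms of $\beta$.

By (2), $\Omega_p(E)^{1/p}$ is a subadditive function of $N$, bounded by $\|N\|_p$. By the spectral decomposition of $N$ it is thus enough to replace $N$ by $|\xi\rangle\langle\xi|$, with $\xi$ an eigenvector. The sum in (2) is then $\sum_{E'}\langle\xi|P(E')|\xi\rangle^p$. It tends to $0$ under refinement, because $p>1$ and $\langle\xi|P(\cdot)|\xi\rangle$ has no atoms in $E$. ∎

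## 5. The range $0<p<1$: the signed measure

**Lemma 5.1 (Atoms).** *Let $p<1$, with $\Omega_p$ not necessarily finite. If a finite signed measure $\rho$ satisfies (3), then $\rho(\{\lambda\})=\|M(\{\lambda\})\|_p^p$ for every $\lambda\in\Lambda$.*

*Proof.* Take $\{\lambda\}$ as a cell of $\mathcal P_1$. By Brown's formula for $\tau(f(Y))$, the functions (13) of the models $\mathbf x_n$ map the upper and lower half-planes into themselves. They are positive on $(-\infty,0)$. So they omit $(-\infty,0]$ and form a normal family on $\mathbb C\setminus[0,\infty)$. They converge to $\int(\ell-z)^{-p}d\rho$ for $z<0$, and hence throughout this domain. Thus $\Psi_{\rho_{\mathbf x_n}}\to\Psi_\rho$.

Apply Lemma 4.1(ii) to $S=yT_{\mathbf x_n}(\lambda+iy)$ and $T=x_{n,\{\lambda\}}$, and let $n\to\infty$. By (12) and (14),
$$
\Bigl|\,y^p\operatorname{Re}\Psi_\rho(\lambda+iy)-\|M(\{\lambda\})\|_p^p\Bigr|\le\|M(f_y)\|_p^p,\qquad f_y(\ell)=\frac{y\,\mathbf 1_{\{\ell\ne\lambda\}}}{y+i(\ell-\lambda)} .
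$$
As $y\downarrow0$ the right side tends to $0$ by Lemma 3.1. By dominated convergence, $y^p\Psi_\rho(\lambda+iy)\to\rho(\{\lambda\})$. ∎

Since $\Omega_p(\{\lambda\})=\|M(\{\lambda\})\|_p^p$, it follows that $\gamma_p$ has no atoms.

*Proof of Theorem 1.1(iii).* Now $\beta$ is atomic. Lemma 3.1 and subadditivity give $\|M(E)\|_p^p\le\sum_{\lambda\in E}\|M(\{\lambda\})\|_p^p$, and therefore
$$
\Omega_p=\sum_\lambda\|M(\{\lambda\})\|_p^p\,\delta_\lambda .
$$
If (3) holds for some finite signed $\rho$, then $\Omega_p(\mathbb R)\le|\rho|(\mathbb R)$ by Lemma 5.1. In that case $\rho=\Omega_p-\gamma_p$, and the two terms are mutually singular. So $\rho\ge0$ forces $\gamma_p=0$, and $N$ commutes with $L$. Conversely, a commuting pair has $\rho_p=\beta\ge0$. ∎

*Proof of Theorem 1.1(ii).* We may assume $q<\infty$. Choose the partitions $\mathcal P_n$ to suit both exponents $p$ and $q$. As models we may take
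$$
x_{n,E}=eM(E)e+\eta e\in e\mathcal Me,\qquad e=\mathbf 1_{[1/k,k]}(N).
$$
Indeed $\tau(e)<\infty$, and for $k$ large and then $\eta$ small these operators approximate $M(E)$ in $\mathcal L^p$, $\mathcal L^1$ and $\mathcal L^q$ simultaneously. Put
$$
D_n(u):=\sum_{E\in\mathcal P_n}\tau\min(M(E),u)-\tau\min(N,u).
$$
The map $x\mapsto\tau\min(x,u)$ is continuous on the positive cone of $\mathcal L^1$. So the inequality in (10) passes to the limit, and shows that $D_n$ is nonnegative and increases with $n$. Call the limit $D$. From
$$
x^p=p(1-p)\int_0^\infty u^{p-2}\min(x,u)\,du \tag{18}
$$
we get $p(1-p)\int u^{p-2}D\,du\le\Omega_p(\mathbb R)<\infty$. By (18) and Scheffé's lemma, applied to each term of (10), the models can be chosen so that $\int u^{p-2}|D_{\mathbf x_n}-D_n|\,du\le1/n$.

Let $0\le\varphi\le1$ be continuous. Split the integral in (9) at $u=\delta$, use $u^{p-2}\le\delta^{p-q}u^{q-2}$ for $u\ge\delta$, and let $n\to\infty$. This gives
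$$
\frac1{p(1-p)}\int\varphi\,d\gamma_p\le\frac{\delta^{p-q}}{q(q-1)}\int\varphi\,d\gamma_q+\int_0^\delta u^{p-2}D(u)\,du .
$$
By regularity the inequality extends to indicators of Borel sets. On a Lebesgue-null set the first term on the right vanishes, by Theorem 1.1(i). The second tends to $0$ with $\delta$. ∎

## 6. The exact order

Euler's beta integral gives, for $0<a<b$ and $\ell>0$,
$$
(1+t\ell)^{-a}=c_{a,b}\int_0^\ell m^{a-1}\,\ell^{1-b}(\ell-m)^{b-a-1}\,(1+tm)^{-b}\,dm,\qquad c_{a,b}>0. \tag{19}
$$
This is the connection formula between orders of Karp and Prilepkina (2012, Thm. 4). It shows that $\mathcal S_a\subset\mathcal S_b$, and that the order-$b$ measure of a function in $\mathcal S_a$ has no atom in $(0,\infty)$. By Lemma 3.2(ii), the infimum defining the exact order is attained when it is positive.

*Proof of Theorem 1.2. Step 1: the general bound and (i).* For $p\ge1$ the bound is Theorem 1.1(i). For $p<1$, each $F_{\mathbf x_n}$ is positive and bounded on $(0,\infty)$. As in Lemma 5.1, it extends holomorphically to $\mathbb C\setminus(-\infty,0]$, with $\operatorname{Im}F_{\mathbf x_n}(t)\le0$ for $\operatorname{Im}t>0$. Such functions lie in $\mathcal S_1$ (Schilling, Song and Vondraček 2012, Cor. 7.4). By Lemma 3.2(ii), so does $F_p$.

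For matrices with $B\ne0$, the measure $\rho_p$ has an atom at $l:=\|L\|>0$. Hence $\operatorname{ord}F_p\ge p$, with equality if and only if $\rho_p\ge0$. This proves (i) and the first inequality in (ii).

*Step 2: the order is less than one.* Let $p<q\le1$. By (19), the order-$q$ measure of $F_p$ consists of a nonnegative atom at $0$ and the density $c_{p,q}\,m^{p-1}h_q(m)$ on $(0,l)$, where
$$
h_q(m):=\int_{\ell>m}\ell^{-p}\Bigl(1-\frac m\ell\Bigr)^{q-p-1}d\rho_p(\ell). \tag{20}
$$
So $F_p\in\mathcal S_q$ if and only if $h_q\ge0$ almost everywhere.

Rey-Bellet (2026a, Prop. 7.2 and Thm. 7.1) showed that, for almost every $m\in(0,l)$, $h_1(m)$ is the sum of $\lambda^{-p}$ over the positive eigenvalues $\lambda$ of $B-mA$. There is at least one such eigenvalue, so $h_1\ge\|B\|^{-p}$.

The density $g$ of $\gamma_p$ is bounded. Indeed, $u\ge\|A\|^{-1}$ on the support of $\zeta$, so (5) gives $\gamma_p\le\frac12p(1-p)\|A\|^{2-p}\gamma_2$. The density of $\gamma_2$ is a step function (Rey-Bellet 2026a, Thm. 3.1).

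The kernel in (20) increases as $q$ decreases, and so does the contribution of the atoms. In the contribution of $g$ put $v=\ell-m$. We find, for almost every $m\in(0,l)$,
$$
h_q(m)\ge\|B\|^{-p}-\|g\|_\infty\int_0^lv^{-p}\bigl[(l/v)^{1-q}-1\bigr]\,dv .
$$
The right side is positive for $q$ close to $1$. This proves (ii).

*Step 3: a path of $2\times2$ pairs.* Let
$$
L=\begin{pmatrix}1&0\\0&2\end{pmatrix},\qquad N_c=\begin{pmatrix}1&c\\c&1\end{pmatrix},\qquad0\le c\le1,
$$
and let $o(c)$ be the exact order of the function (1). For $c<1$ this function comes from $A=N_c^{-1}$ and $B=A^{1/2}LA^{1/2}$. We have $o(0)=p$. To prove (iii) we show that $o(1)=1$ and that $o$ is continuous.

At $c=1$,
$$
F_p(t)=\Bigl(\frac{2+3t}{(1+t)(1+2t)}\Bigr)^p .
$$
This function continues analytically, with real values, across $-1<t<-\frac23$. By Stieltjes inversion its order-one measure vanishes on $(1,\frac32)$. Suppose it had a positive measure $\sigma$ of order $a<1$. Then (19) with $b=1$ would force $\sigma((1,\infty))=0$, and $F_p$ would be holomorphic for $|t|<1$. But $F_p$ is unbounded as $t\downarrow-\frac12$. Hence $o(1)=1$.

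*Step 4: continuity of the order.* By Lemma 3.2(ii), $o$ is lower semicontinuous on $[0,1]$. As $o\le1$, it is continuous at $c=1$.

Let $c<1$ and $w=(\ell-1)(2-\ell)\le\frac14$. For $1<\ell<2$ the density (8) equals $(2\pi w)^{-1}\sqrt{(4c^2w-(1-u)^2)_+}$. Therefore $\rho_p=\delta_1+\delta_2-g_c\,d\ell$, with
$$
g_c(\ell)=\frac{2p(1-p)c^2}\pi\int_{-1}^1\bigl(1+2cv\sqrt w\bigr)^{p-2}\sqrt{1-v^2}\,dv,\qquad1<\ell<2. \tag{21}
$$
The map $c\mapsto g_c$ is continuous in the supremum norm on $[0,1)$, and the atoms do not depend on $c$. So, for fixed $q>p$, a small change of $c$ changes $h_q$ by a uniformly small amount. To prove upper semicontinuity at $c$ it thus suffices to show that
$$
\operatorname*{ess\,inf}_{(0,2)}h_q>0\qquad\text{whenever }o(c)<q<1 .
$$

As $m\uparrow2$, the atom at $2$ gives $h_q(m)\to\infty$. As $m\downarrow0$,
$$
h_q(m)\to\int\ell^{-p}\,d\rho_p=\lim_{t\to\infty}t^pF_p(t)=\operatorname{tr}B^{-p}>0 .
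$$
For the remaining $m$, choose $a$ with $o(c)<a<q$. The order-$a$ measure $\sigma$ is positive, and it charges every left neighbourhood of $2$, since $h_a(m)\to\infty$ there. By (19) and uniqueness, for almost every $m$,
$$
c_{p,q}\,m^{p-1}h_q(m)=c_{a,q}\,m^{a-1}\int_{\ell>m}\ell^{1-q}(\ell-m)^{q-a-1}\,d\sigma(\ell).
$$
The right side is bounded below by a positive constant on each compact subinterval of $(0,2)$. So $o$ is continuous on $[0,1]$, and it takes every value of $(p,1)$ at some $c\in(0,1)$. ∎

**Remark 6.1 (Absolutely continuous spectrum).** The commutation criterion in Theorem 1.1(iii) needs a hypothesis on the spectrum of $L$. In $\mathcal M=M_2\oplus L^\infty[1,2]$ take $L=\operatorname{diag}(1,2)\oplus\ell$ and $N=N_{1/2}\oplus\kappa$, where $\kappa$ is a constant with $\kappa^p\ge\sup g_{1/2}$. By (21),
$$
\rho_p=\delta_1+\delta_2+(\kappa^p-g_{1/2})\,\mathbf 1_{[1,2]}\,d\ell\ge0 .
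$$
Thus $F_p\in\mathcal S_p$ with $p<1$, although $N$ does not commute with $L$.
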